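# The WZNW Model Along Its Flow To The Witten Conformal Point: Exact Solution At Large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero temperature Bethe ansatz equations of the WZNW model away from its conformal point, in the limit of large Coxeter number $N$ and for any positive $\kappa=k/N$. The ground state energy in left and right chemical potentials is bilinear in Bessel functions of order $\kappa$. We prove that this formula has no relative corrections of order $1/N$, $1/N^2$ or $1/N^4$, and we compute the $1/N^3$ correction. The planar effective coupling runs monotonically from asymptotic freedom to the Witten conformal point, and its beta function is found in closed form.

## 1. Introduction

The Wess–Zumino–Novikov–Witten (WZNW) model on a compact group $G$ has the action

$$S=\frac1{2\lambda}\int d^2x\,{\rm tr}\,(\partial_\mu g\,\partial^\mu g^{-1})+k\,\Gamma_{WZ}.\tag{1.1}$$

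We take $G$ simply laced, with Coxeter number $N$ and roots of squared length 2. The model is conformal at $\lambda=4\pi/k$ [2, 3].

Soloviev [1] described other values of $\lambda$ as an integrable perturbation of this point. Working to second order in the perturbation and to leading order in $1/|k|$, he argued for a flow ending at the conformal point of positive level. The beta function is known from two-loop perturbation theory [7]. Recently Costello and Liniado [8] conjectured a holographic description of the planar flow to all orders, and checked it at two loops.

The nonperturbative information comes from the Bethe ansatz [4–6], whose integral equations are usually treated asymptotically or numerically. For $k=0$, Fateev, Kazakov and Wiegmann [9] solved them in closed form at $N=\infty$, and Kazakov, Sobko and Zarembo [10] found the first $1/N$ corrections. We know of no closed solution with a Wess–Zumino term.

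In this paper we give such a solution, for the whole trajectory $0<\lambda<4\pi/k$ and for arbitrary $\kappa=k/N>0$. We couple the two symmetry groups to chemical potentials of lengths $h_R,h_L>0$, directed as in section 2, and put $h_\pm=h_R\pm h_L$. Let $M$ be the crossover scale. For $b>0$ write

$$I=I_\kappa(b),\qquad K=K_\kappa(b),\qquad s=\sqrt{\kappa^2+b^2}.$$

We show that the equation

$$M^2=b^2K'^2h_+^2-\kappa^2K^2h_-^2\tag{1.2}$$

has exactly one root $b$, and that the ground state energy density is

$$f=-\frac N{8\pi}\left[-2b^2I'K'\,h_+^2+2\kappa^2IK\,h_-^2+\frac{\zeta(3)}{4N^3}\,\frac{bM^2}{s^3K|K'|}+O(N^{-5})\right].\tag{1.3}$$

Here $h_R,h_L,M$ are fixed, and the error is uniform for $\kappa$ in compact subsets of $(0,\infty)$.

Our physical input is the thermodynamic Bethe ansatz (TBA) proposed in [6], which we do not derive from (1.1). Equations (1.2) and (1.3) are proved for its zero temperature limit.

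Section 2 sets up the equations, and section 3 solves them at $N=\infty$. Section 4 proves uniqueness and controls finite $N$. Section 5 computes the $1/N^3$ term. Section 6 describes the flow, and section 7 contains our conclusions.

## 2. The ground state equations

At the conformal point the adjoint primary field $\phi$ has weights $\Delta_\phi=N/(k+N)$ [3]. A change of $\lambda$ is generated by the operator $O=J^a_{-1}\bar J^{\bar a}_{-1}\phi^{a\bar a}$ of weights $1+\Delta_\phi$ [1]. For $k>0$ this operator is irrelevant, and the model is a massless flow.

The TBA of this flow [6] has pseudoenergies $\varepsilon_{i,j}(\theta)$, where $i$ is a node of the Dynkin diagram and $j\in\mathbb Z$. Let $\mathcal G$ be the incidence matrix of the diagram. Let $\omega$ be conjugate to the rapidity $\theta$, and put $x=\pi|\omega|/N$. Functions of $\omega$ act as Fourier multipliers. With $L=T\ln(1+e^{-\varepsilon})$ and $\Lambda=T\ln(1+e^{\varepsilon})$ the equations are

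$$\Lambda_{i,j}-E_{i,j}=\sum_l(2\cosh x-\mathcal G)^{-1}_{il}\,\big(2\cosh x\,L_{l,j}-L_{l,j+1}-L_{l,j-1}\big),\tag{2.1}$$

$$E_{i,j}=\tfrac12M_i\big(\delta_{j0}e^\theta+\delta_{jk}e^{-\theta}\big),\qquad f=-\sum_{i,j}\int\frac{d\theta}{2\pi}E_{i,j}L_{i,j}.$$

Chemical potentials enter in the usual way. The ratio $L_{i,j}/|j|$ tends to $\alpha_i({\bf h}_R)$ as $j\to-\infty$ and to $\alpha_i({\bf h}_L)$ as $j\to+\infty$, where the $\alpha_i$ are the simple roots.

Let $n_i>0$ be the unit eigenvector with $\mathcal Gn=2\cos(\pi/N)\,n$. We normalize the masses by $M_i=NMn_i/\pi$. Following [9], we align the fields with the same vector:

$${\bf h}_{R,L}=\frac{h_{R,L}}{2\sin(\pi/2N)}\sum_in_i\alpha_i,\qquad|{\bf h}_{R,L}|=h_{R,L}.$$

At $T=0$ put $L_{i,j}=n_iu_j/2$ and $\Lambda_{i,j}=n_iv_j/2$. Then $u_j,v_j\ge0$ and $u_jv_j=0$. For $j\ne0,k$ we solve (2.1) with $v_j=0$, so that $2\cosh x\,u_j=u_{j+1}+u_{j-1}$. Writing $u_R=u_0$ and $u_L=u_k$, we find

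$$u_j=e^{jx}u_R+4|j|h_R\sin\frac\pi{2N}\quad(j\le0),\qquad u_j=\frac{\sinh(k-j)x\;u_R+\sinh jx\;u_L}{\sinh kx}\quad(0\le j\le k),$$

and similarly for $j\ge k$. All the kernels here are positive, so $u_j\geq 0$ whenever $u_R,u_L\geq0$.

There remain the nodes $j=0$ and $j=k$. The right movers fill a half line $\theta<B_R$ and the left movers fill $\theta>-B_L$. A shift of $\theta$ makes $B_R=B_L=B$. It replaces $M$ by two constants $M_R,M_L$ with $M_RM_L=M^2$. The equations become

$$\begin{aligned}d*u_R-o*u_L&=g_0h_R-\tfrac12M_Re^{\theta},&\quad&\theta<B,\\ d*u_L-o*u_R&=g_0h_L-\tfrac12M_Le^{-\theta},&&\theta>-B,\end{aligned}\tag{2.2}$$

where

$$d=\frac{\pi}{2N}\,\frac{\sinh x}{(\cosh x-\cos\frac\pi N)(1-e^{-2\pi\kappa|\omega|})},\qquad o=e^{-\pi\kappa|\omega|}d,\qquad g_0=\frac{\pi/2N}{\sin(\pi/2N)}.\tag{2.3}$$

The energy is

$$f=-\frac N{8\pi^2}\int d\theta\,\big(M_Re^\theta u_R+M_Le^{-\theta}u_L\big).\tag{2.4}$$

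By a *solution* we mean a pair of absolutely continuous functions that satisfy (2.2) and vanish at and beyond their Fermi points. We require that $u'\in L^1$ and $\int d(\omega)|\widehat{u'}|^2d\omega<\infty$ for each of them.

The ground state also obeys sign conditions. One needs $u_{R,L}\ge0$, and outside each Fermi sea the left side of (2.2) must be at least the right side. We verify these conditions at $N=\infty$. At finite $N$ we work, as in [10], with the equations (2.2) alone.

## 3. The planar solution

At $N=\infty$ we have $g_0=1$ and

$$d=\frac{|\omega|}{(1+\omega^2)(1-e^{-2\pi\kappa|\omega|})}.\tag{3.1}$$

The idea is to treat $y=\pi j/N$ as a second coordinate. Equations (2.2) then become a potential problem in the plane $w=\theta+iy$ with two slits.

Consider the strip $z=\xi+i\tau$, $0<\tau<\pi$, and the map

$$w(z)=b\cosh z+\kappa z.\tag{3.2}$$

On the real axis $w$ has a single minimum, at $z_0=-{\rm arcsinh}(\kappa/b)$. Its value is

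$$B=s-\kappa\,{\rm arcsinh}(\kappa/b),\qquad \frac{dB}{db}=\frac sb.\tag{3.3}$$

Thus $b\mapsto B$ is a bijection from $(0,\infty)$ to $\mathbb R$. The two edges of the strip are folded onto the slits

$$S_R=[B,\infty),\qquad S_L=i\pi\kappa+(-\infty,-B].$$

In the open strip ${\rm Im}\,w'=b\cosh\xi\sin\tau>0$. Integration of $w'$ along a segment shows that an interior point shares its image with no other point of the closed strip. Since $w$ is proper, it maps the open strip conformally onto the complement of the slits. The substitution $z\to i\pi-z$ exchanges $R$ and $L$, so it suffices to treat the first equation of (2.2).

Define

$$U=b\,{\rm Im}\,(h_Le^z-h_Re^{-z})=b\sin\tau\,(h_Le^\xi+h_Re^{-\xi}).\tag{3.4}$$

As a function of $w$, it is continuous, vanishes on the slits, and is positive and harmonic elsewhere. We claim that the solution is

$$u_R=U|_{y=0},\qquad u_L=U|_{y=\pi\kappa}.$$

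Since $y=b\sinh\xi\sin\tau+\kappa\tau$, the first of these has the parametric form

$$u_R=h_+\sqrt{b^2\sin^2\tau+\kappa^2\tau^2}+h_-\kappa\tau,\qquad \theta=\cot\tau\sqrt{b^2\sin^2\tau+\kappa^2\tau^2}-\kappa\,{\rm arcsinh}\frac{\kappa\tau}{b\sin\tau}.$$

Hence $u_R'$ is $O((B-\theta)^{-1/2})$ at the Fermi point and $O(\theta^{-2})$ at infinity. It lies in $L^1\cap L^{3/2}$, so its Fourier transform lies in $L^3$. As $d\in L^3$, the regularity conditions hold.

To verify (2.2), note that

$$U-2h_Ly=bh_+e^{-\xi}\sin\tau-2h_L\kappa\tau,\qquad U+2h_Ry=bh_+e^{\xi}\sin\tau+2h_R\kappa\tau.$$

The first expression is bounded for $\xi\ge0$, where $y\ge0$. The second is bounded for $\xi\le0$, where $y\le\pi\kappa$. Therefore

$$\Phi=U-2h_L\max(y-\pi\kappa,0)-2h_R\max(-y,0)$$

is bounded. It is harmonic off the lines $y=0$ and $y=\pi\kappa$, so in each of the three regions it is the Poisson integral of its boundary values $u_R,u_L$. This gives

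$$\partial_y\Phi|_{y=-0}-\partial_y\Phi|_{y=+0}=|\omega|(1+\coth\pi\kappa|\omega|)\,u_R-\frac{|\omega|}{\sinh\pi\kappa|\omega|}\,u_L.$$

By (3.1) the right side is $2(1-\partial_\theta^2)(d*u_R-o*u_L)$. By the definition of $\Phi$ the left side is $2h_R-2\sigma$. Here $2\sigma(\theta)\ge0$ is the sum of the normal derivatives of $U$ on the two banks of $S_R$, and $\sigma=0$ for $\theta<B$. Inverting $1-\partial_\theta^2$ on bounded functions, we obtain

$$d*u_R-o*u_L=h_R-\frac12\int_B^\infty e^{-|\theta-\theta'|}\sigma(\theta')\,d\theta'.\tag{3.5}$$

For $\theta<B$ this is (2.2) with $M_R=\int e^{-\theta}\sigma\,d\theta$. For $\theta>B$ the left side of (2.2) exceeds the right side by

$$\int_B^\theta\sinh(\theta-\theta')\,\sigma(\theta')\,d\theta'>0.$$

All the sign conditions therefore hold.

The flux of $U$ is conformally invariant, so $M_R$ can be computed on the real $z$ axis:

$$M_R=\frac b2\int_{-\infty}^\infty e^{-b\cosh\xi-\kappa\xi}(h_Le^\xi+h_Re^{-\xi})\,d\xi=b\,(h_RK_{\kappa+1}+h_LK_{\kappa-1}).$$

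The Bessel recurrences and the exchange $R\leftrightarrow L$ give

$$M_{R,L}=b|K'|\,h_+\pm\kappa K\,h_-.\tag{3.6}$$

The product of these is (1.2). Bessel's equation $(bK')'=s^2K/b$ implies

$$\frac{dM^2}{db}=2KK'\,(s^2h_+^2-\kappa^2h_-^2)<0.\tag{3.7}$$

Moreover $M^2\to0$ as $b\to\infty$, while $M^2\ge h_Rh_Lb^2K_{\kappa+1}^2\to\infty$ as $b\to0$. So (1.2) has exactly one root.

It remains to find the energy. The half line $y=0$, $\theta<B$ is the image of a curve joining $z_0$ to $-\infty+i\pi$, along which $w$ is real. We integrate by parts along it. The boundary term at $z_0$ is real and drops out of the imaginary part. Adding the complex conjugate curve, we get

$$\int e^\theta u_R\,d\theta=\frac b{2i}\int_{-\infty-i\pi}^{-\infty+i\pi}e^{b\cosh z+\kappa z}(h_Le^z+h_Re^{-z})\,dz=\pi b\,(h_LI_{\kappa+1}+h_RI_{\kappa-1}),$$

by Schläfli's integral [13]. The last expression equals $\pi(bI'h_++\kappa Ih_-)$. Substitution in (2.4) yields

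$$\frac fN=-\frac1{8\pi}\big(Ph_+^2+Qh_-^2\big),\qquad P=-2b^2I'K',\qquad Q=2\kappa^2IK.\tag{3.8}$$

These are the leading terms of (1.3).

## 4. Reduction to a Hankel operator

The limit $N\to\infty$ is singular at the Fermi points, where $u$ changes from linear to square root behaviour. We remove this difficulty by a Wiener–Hopf factorization, in the manner of [11].

Put $p=i\omega$ and $\hat\rho(p)=\int e^{-pt}\rho(t)\,dt$. The reflection formula for the gamma function gives $d=D(p)D(-p)$, where $D=D_\infty g_N$ and

$$D_\infty(p)=\frac{\Gamma(1+\kappa p)\,e^{\kappa p}(\kappa p)^{-\kappa p}}{\sqrt{2\pi\kappa}\,(1+p)},\qquad g_N(p)=2^{p/N}\,\frac{\Gamma(1+\frac{p+1}{2N})\,\Gamma(1+\frac{p-1}{2N})}{\Gamma(1+\frac pN)}.\tag{4.1}$$

We set $g_\infty=1$. Note that

$$g_N(0)=g_0,\qquad g_N(1)=2^{1/N}.$$

The function $D$ is bounded, analytic and free of zeros for ${\rm Re}\,p>0$. By Stirling's formula $D_\infty\sim p^{-1/2}$ at infinity. At finite $N$ the function $D$ tends to a positive constant. In that case $1/D$ minus its limit lies in the Sobolev space $H^1(d\omega)$, and so is the transform of a function in $L^1(0,\infty)$.

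For $t>0$ let $\rho_R(t)=-u_R'(B-t)$ and $\rho_L(t)=u_L'(t-B)$. The first equation of (2.2) is equivalent to its derivative together with its limit at $\theta\to-\infty$:

$$(d*\rho_R)(t)+\int_0^\infty o(t+t'-2B)\rho_L(t')\,dt'=\tfrac12M_Re^{B-t},\qquad g_0h_R=d(0)\hat\rho_R(0).\tag{4.2}$$

Define $\hat\psi_{R,L}=D\hat\rho_{R,L}$. These functions are bounded and analytic for ${\rm Re}\,p>0$, with square integrable boundary values. Hence $\psi_{R,L}\in L^2(0,\infty)$.

Now pair (4.2) with the functions in $L^2(0,\infty)$ whose transforms are $1/[(p+q)^2D(p)]$, $q>0$, and apply Parseval's identity. The functions $te^{-qt}$ span a dense subspace, so we obtain

$$\psi_R+A\psi_L=\nu_Re,\qquad\psi_L+A\psi_R=\nu_Le,\qquad e(t)=e^{-t}.\tag{4.3}$$

Here $A$ is the Hankel operator $(A\psi)(t)=\int_0^\infty\gamma(t+t')\psi(t')\,dt'$. In terms of $\hat B=B-(\ln2)/N$, its kernel and the sources are

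$$\hat\gamma=e^{-\pi\kappa|\omega|-2\hat Bp}\,\frac{D_\infty(p)}{D_\infty(-p)}\,S_N(p),\qquad S_N=2^{-2p/N}\frac{g_N(p)}{g_N(-p)},\qquad\nu_{R,L}=\frac{M_{R,L}\,e^{\hat B}}{2D_\infty(1)}.\tag{4.4}$$

The second condition in (4.2) and the energy (2.4) become

$$\sqrt{2\pi\kappa}\;h_{R,L}=\int_0^\infty\psi_{R,L}\,dt,\qquad \frac fN=-\frac Z{4\pi^2},\qquad Z=\nu_R\langle e,\psi_R\rangle+\nu_L\langle e,\psi_L\rangle,\tag{4.5}$$

where $\langle\cdot,\cdot\rangle$ is the integral of the product over $t>0$. All the dependence on $N$ now resides in the phase $S_N$.

The derivative of the phase of $D_\infty$ has only a logarithmic singularity, at $\omega=0$. Because of the factor $e^{-\pi\kappa|\omega|}$, the product of $\hat\gamma$ with any polynomial therefore lies in $H^1$. The Cauchy–Schwarz and Hardy inequalities give

$$\|A\|_{HS}^2\le\|\gamma\|_2\,\|t\gamma\|_2,\qquad\|A\psi\|_1\le2\|t\gamma\|_2\,\|\psi\|_2.\tag{4.6}$$

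So $A$ is compact and self-adjoint. Since $|\hat\gamma|<1$ for $\omega\ne0$, we have $|\langle\psi,A\psi\rangle|<\|\psi\|_2^2$ for every $\psi\neq0$. It follows that $\|A\|<1$.

Thus (4.3) has a unique solution, which lies in $L^1\cap L^2$. At finite $N$ the steps above can be reversed by multiplying by $1/D$, so (4.3) and (4.5) are equivalent to (2.2).

*Uniqueness at $N=\infty$.* For given $B$, the numbers $M_R,M_L$ determine the solution, and they determine $h_R,h_L$ linearly. This linear map must be the inverse of (3.6). The root of (1.2) is unique, so the solution of section 3 is the only one.

*Finite $N$.* We expand $\ln\Gamma(1+z)$ through fourth order. Its fifth derivative is bounded for ${\rm Re}\,z\ge-\frac14$. The linear terms cancel in (4.1). The terms of second and fourth order are even in $p$ and cancel in $S_N$. The result is

$$S_N=1+c\,(p^3-p)+{\cal R}_N,\qquad c=\frac{\zeta(3)}{2N^3},\tag{4.7}$$

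where ${\cal R}_N$ and its derivative are bounded by $N^{-5}$ times a fixed polynomial in $|\omega|$.

Regard $\Sigma=S_N-1$ as a parameter, with the norm $\|(1+\omega^2)\hat\gamma_0\Sigma\|_{H^1}$, where $\hat\gamma_0$ is (4.4) at $S_N=1$. By (4.6), the quantities (4.5) are twice continuously differentiable in $\hat B,M_R,M_L$ and $\Sigma$ near $\Sigma=0$. The bounds are uniform for $\kappa$ and $\hat B$ in compact sets.

At $\Sigma=0$ the linear map (3.6) is invertible and the derivative (3.7) is nonzero. The implicit function theorem therefore applies at fixed $h_R,h_L,M$. For large $N$ it gives a solution with

$$B=B(b)+\frac{\ln2}N+O(N^{-3}),$$

where $B(b)$ is (3.3). By (3.7), no other solution has $B$ in a fixed bounded interval around $B(b)$. The energy $f/N$ equals (3.8), plus the first variation with respect to $c$, plus $O(N^{-5})$.

## 5. The coefficient of $1/N^3$

In this section all functions are evaluated at $N=\infty$, and we write $B$ for $\hat B$. We use differential identities of the kind employed in [12]. Let $A'$ be the Hankel operator with kernel $\gamma'$. Then

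$$(A\varphi)'=A'\varphi=-A\varphi'-\gamma\,\varphi(0),\qquad\partial_BA=-2A'.\tag{5.1}$$

We pass to two-component notation, with ${\bf A}(\psi_R,\psi_L)=(A\psi_L,A\psi_R)$ and a sum over components in the brackets. Define

$$\chi(t)=\int_0^t\psi\,dt',\qquad\tilde\psi=(1-{\bf A})^{-1}\nu e.$$

By (4.3), (4.5) and (5.1),

$$\chi-{\bf A}\chi=\sqrt{2\pi\kappa}\,h-\nu e,\qquad\chi(0)=0,\qquad Z=\langle\nu e,\chi\rangle.\tag{5.2}$$

A variation at fixed $h$ therefore gives

$$\delta Z=\langle\delta\nu\,e,\chi\rangle-\langle\tilde\psi,\delta\nu\,e\rangle+\langle\tilde\psi,\delta{\bf A}\,\chi\rangle.\tag{5.3}$$

First, the motion of the Fermi points does not contribute. A shift of $B_R$ produces $\delta\nu_R=\nu_R\,\delta B_R$ and $\delta A=-A'\,\delta B_R$. The equations for $\chi$ and $\tilde\psi$ give

$$A'\chi_L=\chi_R'-\nu_Re,\qquad A'\tilde\psi_L=\tilde\psi_R'+\nu_Re.$$

So the coefficient of $\delta B_R$ in (5.3) is $-\int(\tilde\psi_R\chi_R)'dt=0$. The same holds for $B_L$.

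There remains the variation $\delta\gamma=c\,{\cal L}\gamma$, where ${\cal L}=\partial_t^3-\partial_t$. The operator $\cal L$ annihilates both $1$ and $e$. Consequently $\delta Z$ equals both $c\langle\tilde\psi,{\cal L}\chi\rangle$ and $c\langle{\cal L}\tilde\psi,\chi\rangle$. The average of the two is a boundary term:

$$\delta Z=\frac c2\sum_{R,L}\big(\tilde\psi'\psi-\tilde\psi\psi'\big)(0)=c\,\nu_R\nu_L\,W.\tag{5.4}$$

In the last step we diagonalized $\bf A$ and introduced

$$\psi_\pm=(1\pm A)^{-1}e,\qquad W=(\psi_-'\psi_+-\psi_-\psi_+')(0).$$

To find $W$, let $m_\pm=(1\pm A)^{-1}\gamma$. Differentiating $(1\pm A)\psi_\pm=e$ with the help of (5.1), we obtain

$$\psi_\pm'=-\psi_\mp\pm\psi_\pm(0)\,m_\mp,\qquad(1\pm A)\,\partial_B\psi_\pm=-2e-2\psi_\pm'.\tag{5.5}$$

Since $2(1-A^2)^{-1}=(1+A)^{-1}+(1-A)^{-1}$, these imply

$$\partial_B\psi_+=\psi_--\psi_+-\psi_+(0)(m_++m_-).$$

Put $\Psi_\pm=e^B\psi_\pm(0)$. We eliminate $(m_++m_-)(0)$ from $W$, and we pair the second equation of (5.5) with $\psi_\pm$. This gives

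$$e^{2B}W=\Psi_-\,\partial_B\Psi_+-\Psi_+^2,\qquad\Psi_\pm^2=\partial_B\big(e^{2B}\langle e,\psi_\pm\rangle\big).\tag{5.6}$$

The brackets are already known. Indeed $Z=\frac12\sum_\pm(\nu_R\pm\nu_L)^2\langle e,\psi_\pm\rangle$, and comparison with (3.6) and (3.8) shows that

$$e^{2B}\langle e,\psi_+\rangle=C\,\frac{I'}{|K'|},\qquad e^{2B}\langle e,\psi_-\rangle=C\,\frac IK,\qquad C=2\pi D_\infty(1)^2.$$

Using $\partial_B=(b/s)\partial_b$ and the Wronskian $b(I'K-IK')=1$, we find

$$\Psi_+=\frac{\sqrt{Cs}}{b|K'|},\qquad\Psi_-=\frac{\sqrt{C/s}}K.$$

The signs are fixed by continuity, because $\psi_\pm(0)\to1$ as $B\to-\infty$. Now (5.6) and (5.4) yield

$$e^{2B}W=\frac{Cb}{2s^3K|K'|},\qquad\delta Z=\frac{\pi c}4\,\frac{bM^2}{s^3K|K'|}.$$

With (4.5) and (4.7), this completes the proof of (1.3).

As a check, set $\kappa=0$ formally in (1.2) and (1.3). We get $M=h_+bK_1(b)$, and the bracket becomes

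$$h_+^2\left(2b^2I_1K_1+\frac{\zeta(3)K_1}{4N^3K_0}\right).$$

The first term is the result of [9]. The second term and the shift $(\ln2)/N$ agree with [10], where they were obtained by matched asymptotic expansions. The $1/N^2$ term of [10] is absorbed here in the normalization of $h$.

## 6. The flow

For a classical field $g=e^{i\varphi}$ in the maximal torus, with momentum $\Pi$, the energy density is $\frac\lambda2\Pi^2+\frac1{2\lambda}\varphi'^2$. The charge densities are $\Pi\pm\frac k{4\pi}\varphi'$. Minimization in the presence of the chemical potentials gives (3.8) with $P=4\pi/N\lambda$ and $Q=\kappa^2/P$. We therefore define the planar effective coupling by

$$P(b)=\frac{4\pi}{N\lambda_{\rm eff}(h)},\qquad h_R=h_L=h=\frac M{2b|K'|}.$$

Bessel's equation gives $P'=-2s^2(IK)'$ and $d\ln h/db=s^2K/(b^2|K'|)$. The exact beta function is thus

$$h\frac{dP}{dh}=\frac{2b^2K'}K\,(IK)'.\tag{6.1}$$

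The representation [13]

$$I_\kappa(b)K_\kappa(b)=\int_0^\infty\frac{t\,J_\kappa(t)^2}{t^2+b^2}\,dt$$

shows that $(IK)'<0$. Hence (6.1) is strictly positive. Furthermore $P\to\kappa$ as $b\to0$, and $P\sim b$ as $b\to\infty$.

We conclude that *for every $\kappa>0$ the coupling $\lambda_{\rm eff}$ increases strictly, from $0$ in the ultraviolet to Witten's value $4\pi/k$ in the infrared, with no fixed point in between.* This holds also for small $\kappa$, where the conformal point is strongly coupled.

**Comparison with perturbation theory.** When $s$ is large, $P\simeq s$ and $Q\simeq\kappa^2/s$, which reproduces the classical energy. So we may also use $s=4\pi/N\lambda$ as the running coupling, with $\eta=\kappa/s=k\lambda/4\pi$. As the scale we choose

$$\mu=h_+\sqrt{1-\eta^2}=\frac M{s|K'|},$$

which is proportional to the semiclassical mass of the fluctuations along the roots. Differentiation gives

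$$\mu\frac{ds}{d\mu}=(1-\eta^2)\,\frac{s\,r}{s^2+\eta^2r},\qquad r=\frac{b|K'|}K.\tag{6.2}$$

For large $s$ at fixed $\eta$, the Debye expansion [13] gives $r=s+\frac12(1-\eta^2)+O(1/s)$. Then

$$\mu\frac{ds}{d\mu}=(1-\eta^2)\left[1+\frac{1-3\eta^2}{2s}+O(s^{-2})\right],\tag{6.3}$$

which is the known two-loop beta function [7]. At the fixed point $r=s=\kappa$, and the slope of (6.2) is exactly $2/(1+\kappa)=2\Delta_\phi$. This is the anomalous dimension of $O$, to all orders in $N/k$.

**The infrared.** Let $\kappa$ be noninteger. The functions $P$ and $b^\kappa M/h$ are convergent series in $b^2$ and $b^{2\kappa}$. By the inverse function theorem in two variables, $P$ is then a convergent series in $(h/M)^{2/\kappa}$ and $(h/M)^2$ for small $h/M$. Its linear terms are

$$P=\kappa+\frac{2\kappa}{\kappa^2-1}\left(\frac{\Gamma(1+\kappa)\,h}M\right)^{2/\kappa}+\frac{\pi\kappa^2}{\sin\pi\kappa}\,\frac{h^2}{M^2}+\dots\tag{6.4}$$

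The exponent $2/\kappa$ provides a check that does not depend on the choice of $\mu$. In the external field the currents have expectation values of order $h$. The perturbation $\epsilon O$ then contains the relevant operator $\epsilon h^2\phi$. By scaling, it should contribute an energy proportional to

$$(\epsilon h^2)^{1/(1-\Delta_\phi)}\propto h^{2+2/\kappa},$$

as it does in (6.4). A similar exponent is familiar from the multichannel Kondo problem [14]. In particular, the energy is not a power series in the coupling $\epsilon$ of [1].

**The ultraviolet.** We substitute in (3.8) the connection formula [13]

$$\pm i\pi I_\kappa(b)=K_\kappa(be^{\mp i\pi})-e^{\pm i\pi\kappa}K_\kappa(b).$$

The first term on the right gives the lateral Borel sums $f_\pm$ of the expansion in $1/b$. By (1.2), the second term gives a multiple of $M^2$. Thus in the planar limit

$$f=f_\pm\pm\frac{iN}{4\pi^2}\,e^{\pm i\pi\kappa}M^2.\tag{6.5}$$

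There is exactly one nonperturbative term, and it does not depend on the fields. For half-integer $\kappa$ the series in $1/b$ terminates and this term is real.

## 7. Conclusions

Given the TBA, the planar flow of the WZNW model into the Witten conformal point is now known in closed form, for every positive $k/N$. The ground state energy is given by (1.2) and (1.3), and the beta function by (6.1) or (6.2). The description at large level corresponds to the first term of (6.3).

Our solution covers positive level and $0<\lambda<4\pi/k$. It does not establish the passage from negative to positive level proposed in [1]. That passage would run from $s=-\kappa$ to $s=\kappa$, through the pole of the one-loop beta function at $s=0$, where a truncation at second order in $\epsilon$ gives no control. We have also not proved the sign conditions at finite $N$.

Finally, in the variable $e^z$ the differential $dw$ of the map (3.2) has two double poles and two zeros. It is the one-form that defines the model in four-dimensional Chern–Simons theory, and its period between the zeros has real part $2B$, up to sign. It would be interesting to compare (6.2) with the flow of periods in [8] beyond two loops.

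## References

[1] O. A. Soloviev, *The WZNW model as an integrable perturbation of the Witten conformal point*, preprint QMW 93-28 (1993).

[2] E. Witten, Commun. Math. Phys. **92** (1984) 455.

[3] V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. **B247** (1984) 83.

[4] A. M. Polyakov and P. B. Wiegmann, Phys. Lett. **B131** (1983) 121; **B141** (1984) 223.

[5] A. B. Zamolodchikov and Al. B. Zamolodchikov, Nucl. Phys. **B379** (1992) 602.

[6] F. Ravanini, Phys. Lett. **B282** (1992) 73, hep-th/9202020.

[7] M. Bos, Ann. Phys. **181** (1988) 177; B. Hoare, N. Levine and A. A. Tseytlin, JHEP **12** (2019) 146.

[8] K. Costello and J. Liniado, *Holography for integrable field theories*, arXiv:2609.34909.

[9] V. A. Fateev, V. A. Kazakov and P. B. Wiegmann, Nucl. Phys. **B424** (1994) 505, hep-th/9403099.

[10] V. Kazakov, E. Sobko and K. Zarembo, *Double-scaling limit in principal chiral model: a new noncritical string?*, arXiv:1911.12860. For general fields at $k=0$ see arXiv:2312.04801.

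[11] G. I. Japaridze, A. A. Nersesyan and P. B. Wiegmann, Nucl. Phys. **B230** (1984) 511; Al. B. Zamolodchikov, Int. J. Mod. Phys. **A10** (1995) 1125.

[12] Z. Ristivojevic, Phys. Rev. **A106** (2022) 062216; Z. Bajnok, J. Balog, Á. Hegedűs and I. Vona, JHEP **09** (2022) 001.

[13] *NIST Digital Library of Mathematical Functions*, §§10.32, 10.34, 10.41; I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.535.

[14] N. Andrei and C. Destri, Phys. Rev. Lett. **52** (1984) 364; A. M. Tsvelick and P. B. Wiegmann, Z. Phys. **B54** (1984) 201.
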